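\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\g{\mathfrak g}
\newcommand\lk{\mathfrak k}
\newcommand\lp{\mathfrak p}
\newcommand\lm{\mathfrak m}
\newcommand\RR{\mathbb R}
\newcommand\SU{\mathrm{SU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\U{\mathrm U}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\vol{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Uniform decay of spherical functions of arbitrary $K$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be an irreducible Riemannian symmetric pair, compact or not, and let $\Phi$ be the matrix-valued spherical function attached to an irreducible unitary representation $\pi$ and a $K$-type $\delta$. We estimate the average $\Phi^\natural$ of $\Phi$ under conjugation by $K$, and with it the normalized trace of $\Phi$, uniformly in $\pi$, in $\delta$ and on compact subsets of $G$. The size of $\Phi^\natural(g)$ is governed by one number $M=M(g)$, computed from Casimir eigenvalues. Its norm is close to $1$ when $M$ is small and is $O(M^{-1/3}\log^9M)$ when $M$ is large. No exponent larger than $1/3$ is valid for all pairs. For complex groups and for $(\SU(n+1),\U(n))$, $n\ge2$, we obtain the exponent $1/2$. The last section gives an inequality for matrix Jacobi polynomials which is uniform in their degree and in their size.
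\end{abstract}

\maketitle

\section{Spherical functions}

\noindent Let $G$ be a connected semisimple Lie group with finite center. Let $K$ be a compact connected subgroup such that $(G,K)$ is an irreducible Riemannian symmetric pair, of compact or noncompact type. Thus $\g=\lk\oplus\lp$, and $\lk$ acts faithfully and irreducibly on $\lp$. The Killing form $\kappa$ is definite on both summands. Let $|\cdot|$ be the Euclidean norm which is given by $\pm\kappa$ on each of them and makes them orthogonal, and let $\{H_a\}$ be an orthonormal basis of $\lk$. Write $\lk=\bigoplus\lk_i$, where each $\lk_i$ is a simple ideal or the center. The center has dimension at most one. The Haar measure of $K$ has mass one.

The pair is of \emph{group type} if $\lk$ is simple, $\g=\lk\otimes\mathbb A$ and $\lp=j\lk$, where $\mathbb A=\RR\oplus\RR j$ and $j^2=\eta=\pm1$. Up to coverings, $G$ is then a complex group or $K\times K$. By Cartan's list \cite[Ch.~X]{He}, no other pair has $\lk$ simple and $\dim\lp=\dim\lk$. So the irreducible $K$-subspaces of $\g$ are the spaces $z\lk$, $0\ne z\in\mathbb A$, in group type. Otherwise they are the pairwise inequivalent spaces $\lk_i$ and $\lp$.

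Let $\pi$ be an irreducible unitary representation of $G$, and let $\Pi_\delta$ be the projection onto a nonzero $K$-isotypic component $E(\delta)$. The \emph{spherical function of type $\delta$} is $\Phi(g)=\Pi_\delta\pi(g)|_{E(\delta)}$, and its \emph{height} is the multiplicity of $\delta$ in $\pi$; see \cite{Go,T}. We put
$$\Phi^\natural(g)=\int_K\Phi(kgk^{-1})\,dk,\qquad \psi(g)=\frac{\tr\Phi(g)}{\dim E(\delta)}.$$
Then $|\psi|\le\|\Phi^\natural\|$, and $\Phi^\natural=\psi I$ if the height is one. The average determines $\Phi$, because $\Phi(g)=(\dim\delta)^2\int_K\Phi^\natural(gk^{-1})\Phi(k)\,dk$.

Pacharoni and Tirao \cite{PT} determined $\Phi$ for the one-step $K$-types of the pair $(\SU(n+1),\U(n))$, in terms of matrix Jacobi polynomials whose size grows with $\delta$. We ask how large a spherical function is when both $\pi$ and $\delta$ vary, for an arbitrary pair. The question has to be put for $\Phi^\natural$, since $\|\Phi(g)\|$ need not decay. For example, a rotation of the coordinates $1$ and $n+1$ fixes the vector $e_2^N\in S^N\mathbb C^n\subset S^N\mathbb C^{n+1}$.

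The answer is expressed by the number $M=M(g)\ge0$ defined by
\begin{equation}\label{defM}
M^2=\frac1{\dim E(\delta)}\sum_a\big\|\pi(\nu H_a)\Pi_\delta\big\|_{\rm HS}^2,\qquad \nu H=\Ad(g)H-H\quad(H\in\lk).
\end{equation}
Outside group type, Schur's lemma gives
\begin{equation}\label{explicit}
M\asymp T_\lp\,d(g)+\sum_iT_i\,d_i(g).
\end{equation}
Here $d$ and $d_i$ are the norms of the components of $\nu$ in $\lp$ and in $\lk_i$. The numbers $T_\lp^2$ and $T_i^2$ are the scalars by which $-\sum\pi(X)^2$ acts on $E(\delta)$ when $X$ runs over an orthonormal basis of $\lp$ and of $\lk_i$.

\begin{thm}\label{main}
For every compact set $\Omega\subset G$ there is a constant $C$ such that, for all $\pi$, all $\delta$ and all $g\in\Omega$,
$$\|\Phi^\natural(g)\|^2\ge1-CM^2\qquad\text{and}\qquad\|\Phi^\natural(g)\|\le C\,\frac{\log^9(2+M)}{(1+M)^{1/3}}.$$
For $G=\SU(2)$ the exponent $1/3$ cannot be increased.
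\end{thm}

\begin{thm}\label{half}
Suppose that the pair is of group type, or that $G/K$ has rank one and nonconstant curvature. Then, with the same uniformity,
$$\|\Phi^\natural(g)\|\le C\,\frac{\log(2+M)}{(1+M)^{1/2}}.$$
\end{thm}

So decay begins exactly at the scale $M\approx1$. The exponent $1/3$ is optimal as an exponent common to all pairs; we do not determine the best exponent of each pair. For a product of pairs $\Phi^\natural$ is a tensor product, and the bounds multiply.

When $\delta$ is trivial, $\Phi$ is a zonal spherical function. Its decay was studied by Duistermaat, Kolk and Varadarajan \cite{DKV}. For noncompact $G$, Blomer and Pohl \cite{BP} proved a bound with exponent $1/2$ which is uniform in both variables, and finer bounds are in \cite{BMMP}. In that case these results are stronger than Theorem \ref{main}.

For growing $\delta$, the uniform bounds with explicit decay known to us concern particular groups. Haagerup and Schlichtkrull \cite{HS} bounded all matrix coefficients of $\SU(2)$. Blomer, Harcos, Maga and Mili\'cevi\'c estimated $\psi$ for minimal $K$-types of $\SL(2,\mathbb C)$ in \cite{BHMM1}, in some ranges more precisely than Theorem \ref{half}. They recently obtained uniform decay bounds on $\mathrm{GL}(n,\RR)$, a key ingredient in their solution of the sup-norm problem for minimal weight vectors \cite{BHMM2}. For a fixed $g$, smoothing of some unspecified order is in the spirit of Ricci and Stein \cite{RS}. Theorem \ref{main} has no restriction on the pair, the representation, the $K$-type or the height, and its proof uses no formula for $\Phi$.

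\section{The linear map $P$}

\noindent We may assume that $\Omega=\Omega^{-1}$ is the closure of an open set. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\pi$, $\delta$ or $g\in\Omega$. We identify $\g^*$ with $\g$ by $\kappa$ and write $k\xi$ for $\Ad(k)\xi$. Put
$$\sigma=\Ad(g),\qquad s=\sigma^{-1},\qquad P=\mathrm{pr}_\lk\circ(s-1),\qquad q(\xi)=\int_K|Pk\xi|^2\,dk.$$
Then $\xi(\nu H)=\kappa(P\xi,H)$, so $d=\|P|_\lp\|$ and $d_i=\|P|_{\lk_i}\|$. On an irreducible $K$-subspace $\lm$ we have $q(\xi)\asymp\|P|_\lm\|^2|\xi|^2$.

\subsection{Reduction to a compact family}
In group type we write $\lk_i=\lk$ and normalize $z=x+yj$ by $x^2+y^2=1$. In the other cases we put $z=1$.

\begin{lem}\label{closure}
The following estimates hold for vectors in the unit ball.
\begin{enumerate}
\item[(i)] $|P(z[Y,Y'])|\lesssim|P(zY)|+|P(zY')|$ for $Y,Y'\in\lk_i$.
\item[(ii)] $|P[[\zeta_1,\zeta_2],\zeta_3]|\lesssim|P\zeta_1|+|P\zeta_2|+|P\zeta_3|$ for $\zeta_1,\zeta_2,\zeta_3\in\lp$.
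\item[(iii)] $q(s\zeta)\lesssim\|P|_\lm\|^2$ for $\zeta$ in an irreducible $K$-subspace $\lm$.
\item[(iv)] $d^2\lesssim d_i$, if the pair is not of group type.
\end{enumerate}
\end{lem}

\begin{proof}
For $\zeta\in\lp$ we have $s\zeta\in P\zeta+\lp$. This gives (ii), and it gives (iii) for $\lm=\lp$.

Suppose that the pair is not of group type. For $Y\in\lk_i$ write $sY=Y+e+u$, with $e=PY$ and $u\in\lp$. The equality $\kappa(sY,sY)=\kappa(Y,Y)$ yields $|u|^2\lesssim|e|$. With the same notation for $Y'$,
$$P[Y,Y']=[e,Y']+[Y,e']+[e,e']+[u,u'],$$
and (i) follows. Moreover $s-1=O(\sqrt{d_i})$ on $\lk_i$. Hence the Casimir operator of $\lk_i$ on $\g$ commutes with $s$ up to $O(\sqrt{d_i})$. It is $\kappa$-symmetric, it is a positive scalar on $\lp$, and it vanishes on the other ideals of $\lk$. So $\kappa(s\zeta,H)=O(\sqrt{d_i})$ for $\zeta\in\lp$ and $H$ in those ideals. For $H\in\lk_i$ the same bound follows from $\kappa(s\zeta,H)=\kappa(s\zeta,H-sH)$. This proves (iv). Finally $q(sY)^{1/2}\lesssim d_i+d|u|\lesssim d_i$, which is (iii).

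In group type $s$ is $\mathbb A$-linear. Let $\lm=z\lk$ and $\varepsilon=\|P|_\lm\|$. Write $(s-1)Y=\alpha+j\beta$, and put
$$e=P(zY)=x\alpha+\eta y\beta,\qquad r=x\beta-\eta y\alpha,\qquad z'=-\eta y+xj,\qquad c=x^2-\eta y^2.$$
Then $(s-1)Y=(x+\eta yj)e+z'r$, $zz'=cj$ and $\re(zz'^2)=\eta cx$. Since $s$ preserves the $\mathbb A$-bilinear extension of the inner product of $\lk$, we have $2z'(Y,r)+z'^2|r|^2=O(|e|)$. Multiplying by $z$ and taking real parts, we get $|cx|\,|r|^2\lesssim|e|$. Now (i) follows from
$$P(z[Y,Y'])=\eta cx\,[r,r']+O(|e|+|e'|).$$
Let $\bar r$ be the maximum of $|r|$ over the unit ball. Then $d\lesssim\max|\beta|\lesssim\varepsilon+|x|\bar r$ and $s(zY)=zY+cjr+O(\varepsilon)$. Therefore $q(s(zY))^{1/2}\lesssim\varepsilon+d|c|\bar r\lesssim\varepsilon$.
\end{proof}

Call $g$ \emph{generic} if $q$ is positive definite. Outside group type, (iv) shows that this holds whenever $\sigma\lk\ne\lk$. In group type it holds for $g=\exp t(X+jX')$, with $X,X'\in\lk$ independent and $t\ne0$ small. As $\det q$ is analytic in $g$, generic elements are dense. By continuity it suffices to prove the theorems when $g$ and $g^{-1}$ are generic.

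Put $\|\xi\|_*=q(\xi)^{1/2}$, and let $\|Z\|$ be the dual norm on $\g$. Both norms are $K$-invariant. They depend on $g$ and may degenerate as $g$ varies, but the Lie algebra structure stays bounded.

\begin{lem}\label{norm}
For $H\in\lk$ we have $\|\nu H\|\lesssim|H|$ and $\|[H,Z]\|\lesssim|H|\,\|Z\|$. Moreover
$$\|\sigma^{\pm1}Z\|\lesssim\|Z\|,\qquad\|[Z,Z']\|\lesssim\|Z\|\,\|Z'\|,$$
and the norms attached to $g$ and to $g^{-1}$ are uniformly equivalent.
\end{lem}

\begin{proof}
The functions $k\mapsto Pk\xi$ lie in a fixed finite-dimensional space, so $\|\xi\|_*\asymp\sup_k|Pk\xi|$. By duality, the unit ball of $\|\cdot\|$ is comparable to the convex hull of the vectors $k\nu H$ with $k\in K$, $|H|\le1$. The operator $\ad H$ is skew for $\|\cdot\|$, so its norm is its spectral radius. This gives the first two bounds.

Decompose $\g$ into irreducible subspaces which are orthogonal for both $q$ and $|\cdot|$. Lemma \ref{closure}(iii) then gives $q(s\xi)\lesssim q(\xi)$, that is, $\sigma$ is bounded. So is $\sigma^{-1}$, because $\det\sigma=1$. Hence $\ad(\nu H)=\sigma(\ad H)\sigma^{-1}-\ad H$ is bounded, and the bracket estimate follows from the description of the unit ball. Finally $(\sigma^{-1}-1)H=-\sigma^{-1}\nu H$. Thus the unit ball attached to $g^{-1}$ lies in a bounded multiple of the one attached to $g$, and conversely by symmetry.
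\end{proof}

Write $q(\xi)=|Q\xi|^2$, where $Q$ is positive, symmetric and commutes with $K$. Let $\mathcal P$ be the closure of the set of maps $PQ^{-1}:\g\to\lk$, for generic $g\in\Omega$. Every $L\in\mathcal P$ satisfies $\int_K|Lk\xi|^2dk=|\xi|^2$. So $\mathcal P$ is compact, and $L$ vanishes on no irreducible subspace. A nonzero vector is called \emph{pure} if it lies in an irreducible subspace.

\begin{lem}\label{pure}
Let $L\in\mathcal P$, and let $\zeta$ be pure with $L\zeta=0$. Then the map $H\mapsto L[H,\zeta]$ on $\lk$ is not zero. Its rank is at least two if $\zeta\in\lk$, and also under the hypothesis of Theorem \ref{half}.
\end{lem}

\begin{proof}
Outside group type $Q$ is a scalar on each irreducible subspace. In group type it acts only on the factor $\mathbb A$. So the homogeneous inequalities (i) and (ii) of Lemma \ref{closure} hold for $PQ^{-1}$, the second outside group type, and they pass to $L$.

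Let $\zeta=zY$ with $Y\in\lk_i$. Then $\mathfrak h=\{Y'\in\lk_i:L(zY')=0\}$ is a proper subalgebra containing $Y$, so $\lk_i$ is simple. The rank in question is that of the skew operator $\ad Y$ on $\lk_i/\mathfrak h$, and it is therefore even. The subalgebra generated by $[Y,\lk_i]$ is normalized by $[Y,\lk_i]$ and by the centralizer of $Y$, which together span $\lk_i$. It is thus a nonzero ideal, and it cannot lie in $\mathfrak h$. So the rank is not zero.

Let $\zeta\in\lp$, outside group type. Then $\mathfrak t=\lp\cap\ker L$ is a proper Lie triple system. If $[\lk,\zeta]\subset\mathfrak t$, the subalgebra $\mathfrak t+[\mathfrak t,\mathfrak t]$ contains $[\zeta,\lk]$ and $[\zeta,[\zeta,\lk]]=[\zeta,\lp]$. As before, $[\zeta,\g]$ generates a nonzero ideal. Hence $\mathfrak t=\lp$, a contradiction. In rank one, $\RR\zeta+[\lk,\zeta]=\lp$, so the rank is the codimension of $\mathfrak t$. If the curvature is not constant this is at least two, since there are no totally geodesic hypersurfaces \cite{W}.
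\end{proof}

\subsection{The sublevel sets}

\begin{lem}\label{jets}
Let $L\in\mathcal P$ and $\xi\ne0$, and suppose that $L$ vanishes on $W=\RR\xi+[\lk,\xi]$.
\begin{enumerate}
\item[(i)] If $L$ also vanishes on $[\lk,W]$, some linear combination of the components of the quadratic maps $x\mapsto L[H_a,[x,[x,\xi]]]$ on $\lk$ has rank at least two.
\item[(ii)] Under the hypothesis of Theorem \ref{half}, some linear combination of the components of $x\mapsto L[x,[x,\xi]]$ has rank at least two.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=\xi_\lk+\xi_\lp$. We first note three cases in which $W$ contains a pure vector.

(a) The pair is of group type. Let $\xi=a+jb$. If $[a,b]\ne0$, then $[a,\xi]$ is pure. Otherwise $a$ and $b$ lie in a Cartan subalgebra of $\lk$. Choose a root which does not vanish on both; then $[H,\xi]$ is pure for $H\neq0$ in its real root plane.

(b) $\xi_\lp=0$. Then $\xi$ is central in $\lk$, or $[H,\xi]$ is pure for a suitable $H$ in a simple ideal.

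(c) $\xi_\lp\ne0$ and $\lk$ has the same rank as $\g$. Then $[H,\xi]=[H,\xi_\lp]\ne0$ for some $H$ in a Cartan subalgebra of $\lk$ containing $\xi_\lk$.

We shall also use that a linear space of quadratic forms of rank at most one consists of multiples of a single square.

The rank one spaces of nonconstant curvature have equal rank. So in the situation of (ii), $W$ contains a pure vector $\zeta=c\xi+[H,\xi]$. If (ii) failed, the symmetric bilinear map $L[x,[x',\xi]]$ would vanish for $x$ in a hyperplane. Then $x\mapsto L[x,\zeta]$ would have rank at most one, against Lemma \ref{pure}.

Suppose that (i) fails. The trilinear map $L[x_1,[x_2,[x_3,\xi]]]$ is symmetric, so it vanishes as soon as one argument lies in a certain hyperplane $N\subset\lk$. By Lemma \ref{pure}, there is no pure vector in $W$, and none of the form $[H,[H',\xi]]$ with $H\in N$. Hence none of (a), (b), (c) occurs. In particular $\xi_\lp\ne0$, and $\lk$ is semisimple, because a pair with center has equal rank.

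Suppose that $\lk$ has two simple ideals $\lk_1$ and $\lk_2$. Neither of them kills a nonzero vector of $\lp$. Also $N\cap\lk_1$ generates $\lk_1$, since a compact simple Lie algebra has no subalgebra of codimension one. So we can choose $H'\in\lk_2$ and $H\in N\cap\lk_1$ with $[H,[H',\xi]]=[H,[H',\xi_\lp]]\ne0$. This vector is pure, which is impossible.

Thus $\lk$ is simple and $\dim\lp\ne\dim\lk$. The operator $\mathcal C=-\sum(\ad H_a)^2$ equals $1/2$ on $\lp$. Its trace is $\dim\lk$, so on $\lk$ it equals $1-\dim\lp/(2\dim\lk)\ne1/2$. Therefore $\xi_\lk$ is a linear combination of $\xi$ and $\mathcal C\xi$, and it is nonzero because $\xi$ is not pure. It follows that $L\xi_\lk=0$ and that $L[H,\xi_\lk]=0$ for $H\in N$. This contradicts Lemma \ref{pure}.
\end{proof}

\begin{prop}\label{sublevel}
Put $F(\xi)=|P\xi|+\sum_a|P[H_a,\xi]|$. If $\|\xi\|_*\asymp M\ge2$ and $r\ge1$, then
$$\vol\{k\in K:F(k\xi)\le r\}\lesssim\frac rM\log M.$$
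Under the hypothesis of Theorem \ref{half}, the same holds with $|P\xi|$ in place of $F(\xi)$.
\end{prop}

\begin{proof}
Replace $P$ by $L=PQ^{-1}$ and $\xi$ by $Q\xi/\|\xi\|_*$. We must bound the volume of the sublevel set of height $t\le1/2$ by $O(t\log(1/t))$, uniformly for $L\in\mathcal P$ and $|\xi|=1$. By compactness we may work near a given triple $(L,\xi,k)$, and we may take $k=e$.

By Lemma \ref{jets}(i), some linear combination $f$ of the components of $Lk\xi$ and $L[H_a,k\xi]$ has at $k=e$ a nonzero value, a nonzero gradient, or a Hessian of rank at least two. In the first two cases the local volume is $O(t)$. In the third, the Morse lemma with parameters gives coordinates in which $f=\pm y_1^2\pm y_2^2+f_0(y_3,\dots)$, and the local volume is $O(t\log(1/t))$. The last assertion follows in the same way from Lemma \ref{jets}(ii).
\end{proof}

\section{Microlocalization}

\noindent From now on $M=M(g)$ is large, since otherwise the upper bounds are trivial. A quantity is \emph{negligible} if it is $O_N(M^{-N})$ for every $N$. Put $\hat Z=-i\pi(Z)$, and let $Z_1,\dots,Z_D$ be a basis of $\g$ which is orthonormal for $\|\cdot\|$.

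The elements $\sum Z_b^2$ and $\int_K\sum(k\nu H_a)^2dk$ of $U(\g)$ coincide, because both are the symmetrization of $q$. The symmetrization of a $K$-invariant quadratic form is a combination of Casimir elements of the $\lk_i$ and of central elements of $U(\g)$. So it acts on $E(\delta)$ by a scalar, and \eqref{defM} gives
\begin{equation}\label{eigen}
\sum_b\hat Z_b^2=M^2\quad\text{on }E(\delta).
\end{equation}

Fix unit vectors $u_0,v_0\in E(\delta)$. We regard $u(k)=\pi(k)u_0$ and $v(k)=\pi(k)v_0$ as vector-valued $L^2$ functions on $K$, with operators acting on the values. Then
$$\langle\Phi^\natural(g)u_0,v_0\rangle=\langle\pi(g)u,v\rangle,$$
and $\langle Su,v\rangle$ does not change when $S$ is conjugated by $K$. Differentiating this invariance for $S\pi(y)$, with $y\in G$ and $H\in\lk$, gives a rule of integration by parts:
\begin{equation}\label{parts}
\big\langle S\,(\Ad(y)H-H)^{\wedge}\,\pi(y)u,v\big\rangle=\big\langle[\hat H,S]\,\pi(y)u,v\big\rangle.
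\end{equation}

\subsection{Wave packets}
We use a wave packet transform in the manner of C\'ordoba and Fefferman \cite{CF}. The idea of localizing vectors of an arbitrary representation on $\g^*$ comes from the orbit method, as developed by Nelson and Venkatesh \cite{NV}. Since our norm varies with $g$, we prove what we need.

Lebesgue measures and derivatives refer to $\|\cdot\|$ and $\|\cdot\|_*$. A \emph{bump} is a function $\chi\in C_c^\infty(\g)$ whose support has radius $O(1)$ about $0$ and whose derivatives of each order are $O(1)$. With $h=M^{-1/2}$ and $\xi\in\g^*$, put
$$B_\xi^\chi=(2\pi h)^{-D/2}\int_\g\chi(x/h)e^{-i\xi(x)}\pi(\exp x)\,dx.$$
Plancherel's theorem and a change of variables give
\begin{equation}\label{cov}
\int\|B^\chi_\xi z\|^2d\xi=\|\chi\|_2^2\|z\|^2,\qquad B^\chi_\xi\,\pi(y)=\pi(y)\,B^{\chi\circ\Ad y}_{\xi\circ\Ad y}.
\end{equation}

The operator $\pi(\exp x)\pi(Z)$ is the derivative of $\pi(\exp x)$ along $J(x)Z$, where $J(x)=\ad x/(1-e^{-\ad x})$. By Lemma \ref{norm}, $J(x)=1+O(\|x\|)$ near $0$, with bounded derivatives. Integrating by parts in $x$ we find, for $\|Z\|\lesssim1$,
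\begin{equation}\label{mult}
B^\chi_\xi\hat Z=\xi(Z)B_\xi^\chi+\sqrt M\Big(B_\xi^{\chi_0}+\sum_b\frac{\xi(Z_b)}M\,B_\xi^{\chi_b}\Big),
\end{equation}
where $\chi_0,\dots,\chi_D$ are bumps independent of $\xi$.

Let $m(\xi)$ be the supremum of $\|B_\xi^\chi u\|^2+\|B_\xi^\chi v\|^2$ over all bumps satisfying given bounds, and put $d\mu=m(\xi)d\xi$. We take the bounds large enough to include all the bumps that occur after the next lemma.

\begin{lem}\label{measure}
The measure $\mu$ is $K$-invariant and has mass $O(1)$. Its mass outside $M/2\le\|\xi\|_*\le2M$ is negligible.
\end{lem}

\begin{proof}
Invariance follows from \eqref{cov}, since the family of bumps is $K$-invariant. Let $\chi_*$ be a bump equal to $1$ on all their supports. Fourier series give $\chi=\chi_*\sum_nc_ne^{in(x)}$, where $n$ runs over a lattice and $|c_n|\lesssim(1+\|n\|_*)^{-D-1}$. Thus $B^\chi_\xi=\sum c_nB^{\chi_*}_{\xi-n/h}$, and Minkowski's inequality with \eqref{cov} bounds the mass.

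Now apply \eqref{mult} twice to \eqref{eigen}. We get
$$\big|M^2-\|\xi\|_*^2\big|\,m(\xi)^{1/2}\lesssim M^{-1/2}(M+\|\xi\|_*)^2\,m'(\xi)^{1/2},$$
where $m'$ is defined by a larger family of bumps. Outside the shell this says that $m\lesssim m'/M$. Iteration proves the last assertion.
\end{proof}

Let $1\le r\lesssim M$. A \emph{symbol of scale $r$} is a smooth function $f$ on $\g^*$, supported in $\|\xi\|_*\lesssim M$, with $|\partial^\alpha f|\lesssim_\alpha r^{-|\alpha|}$.

\begin{lem}\label{nonstat}
Let $y\in G$, with $\Ad(y)^{\pm1}$ bounded for $\|\cdot\|$. Suppose that $\Ad(y)H_a-H_a=\tau X$, where $\tau\ne0$ and $\|X\|\lesssim1$. Let $f$ be a symbol of scale $r$ such that $|\xi(X)|\gtrsim r$ on its support $\Sigma$. Then for $N=0,1,2$ and any bumps $\chi,\chi'$,
$$\Big|\int f(\xi)\langle B^{\chi}_\xi\pi(y)u,B^{\chi'}_\xi v\rangle\,d\xi\Big|\lesssim\Big(\frac M{|\tau|r^2}+\frac{\sqrt M}r\Big)^N\mu(\Sigma)^{1/2}\mu(\Sigma\circ\Ad y)^{1/2}.$$
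For $N=0$ the condition on $\xi(X)$ is not needed. We may also take $u=v$.
\end{lem}

\begin{proof}
The case $N=0$ follows from \eqref{cov} and the Cauchy--Schwarz inequality. Call \emph{admissible} any sum of $O(1)$ integrals as in the statement, with symbols of scale $r$ supported in $\Sigma$. Let $I$ be the given integral. The function $f_1=rf/\xi(X)$ is a symbol of scale $r$. Put $S=\int f_1(\xi)(B_\xi^{\chi'})^*B_\xi^\chi\,d\xi$. By \eqref{mult} and \eqref{parts},
$$rI=\tau^{-1}\langle[\hat H_a,S]\pi(y)u,v\rangle+\sqrt M\,I_1,$$
with $I_1$ admissible. By \eqref{cov}, conjugating $S$ by $K$ only rotates $f_1$, $\chi$ and $\chi'$. The derivative of a bump along a rotation is a bump, and that of $f_1$ is $M/r$ times a symbol of scale $r$. So $\langle[\hat H_a,S]\pi(y)u,v\rangle=(M/r)I_2$, with $I_2$ admissible. Induction on $N$ finishes the proof.
\end{proof}

\subsection{A resolvent estimate}
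The packets resolve frequencies only at the scale $M^{1/2}$. To reach the exponent $1/3$ we resolve a single operator $\hat Y$ at the finer scale
$$w=M^{1/3}.$$
Let $\|Y\|\lesssim1$, and put
$$X_a=[H_a,Y],\qquad\rho_Y(\xi)=\Big(\xi(Y)^2+\sum_a\xi(X_a)^2\Big)^{1/2}.$$
We have
\begin{equation}\label{res}
(\hat Y\mp iw)^{-1}=\pm i\int_0^\infty e^{-wt}\pi(\exp(\mp tY))\,dt.
\end{equation}
Since $\|\Ad(\exp tY)\|\le e^{O(|t|)}$ and $w$ is large, these operators preserve the vectors of class $C^2$. This justifies the manipulations below.

\begin{prop}\label{resolvent}
Let $R=(\hat Y\mp iw)^{-1}$. For every bump $\chi$,
$$\int_{\|\xi\|_*\lesssim M}(w^2+\rho_Y(\xi))\,\|B_\xi^\chi Rv\|^2d\xi\lesssim\frac{\log^6M}w\Big(1+M\int\frac{d\mu}{1+\rho_Y}\Big).$$
The same holds with $u$ in place of $v$.
\end{prop}

\begin{proof}
Write $\rho=\rho_Y$ and $\mathcal J=\int(1+\rho)^{-1}d\mu$. Then $\mu(\rho\lesssim r)\lesssim r\mathcal J$ for $r\ge1$. Put
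$$t_0=w^{-1}\log^2M,\qquad r_0=w^2\log^3M.$$
Truncating \eqref{res} at $t_0$ changes $R$ by an operator of negligible norm. For $|t|\le2t_0$, composition with $\Ad(\exp tY)$ moves a point with $\|\xi\|_*\lesssim M$ by $O(Mt_0)=O(r_0/\log M)$. Also $\rho$ is Lipschitz with constant $O(1)$. We divide the domain of integration into three parts.

\smallskip
\emph{The part where $\rho\le r_0$.} By \eqref{res}, \eqref{cov} and Minkowski's inequality, its contribution is
$$\lesssim r_0w^{-2}\mu(\rho\lesssim r_0)\lesssim r_0^2w^{-2}\mathcal J=(M/w)\,\mathcal J\log^6M.$$

\smallskip
\emph{The part where $\rho\ge r_0$ and $|\xi(Y)|\ge\rho/2$.} Here the weight is $O(\xi(Y)^2/r_0)$. By \eqref{mult} and \eqref{cov}, the contribution is
$$\lesssim r_0^{-1}\big(\|\hat YRv\|^2+M\|Rv\|^2\big)\lesssim r_0^{-1}(1+M/w^2)\lesssim1/w.$$

\smallskip
\emph{The remaining part.} Its indicator function is majorized by a sum of $O(\log M)$ nonnegative symbols. Each of them, say $f$, has a scale $r\ge r_0$ and is supported where $\rho\asymp r$ and $|\xi(X_a)|\gtrsim r$, for one index $a$. Up to a negligible error,
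$$\int f\,\|B_\xi^\chi Rv\|^2d\xi=\int_0^{t_0}\!\!\int_0^{t_0}e^{-w(t+t')}I(t,t')\,dt\,dt',$$
where
$$I(t,t')=\int f(\xi)\big\langle B_\xi^\chi\pi(\exp(\mp tY))v,\,B_\xi^\chi\pi(\exp(\mp t'Y))v\big\rangle\,d\xi.$$
Use \eqref{cov} to move $\pi(\exp(\mp t'Y))$ to the left on both sides. The integral becomes one of those in Lemma \ref{nonstat}, with $y=\exp\tau Y$ and $\tau=\mp(t-t')$. We have $\Ad(y)H_a-H_a=\tau X$ with $\|X+X_a\|\lesssim t_0$. So $|\xi(X)|\gtrsim r$ and $\rho\asymp r$ on the support of the transformed symbol. The cases $N=0$ and $N=2$ of the lemma give
$$|I(t,t')|\lesssim\Big(\min\Big\{1,\frac{M^2}{\tau^2r^4}\Big\}+\frac M{r^2}\Big)\,r\mathcal J.$$
The double integral is therefore $O(M\mathcal J/(wr))$. Since the weight is $O(r)$, each symbol contributes $O(M\mathcal J/w)$.
\end{proof}

\section{The decay of the spherical functions}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
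Let $H\in\lk$ be a unit vector, and put
$$Y=\nu H,\qquad X=[H,Y],\qquad R=(\hat Y-iw)^{-1},\qquad S=\tfrac12(R+R^*).$$
By Lemma \ref{norm}, $\|Y\|,\|X\|\lesssim1$. We have $S\hat Y=1-w^2R^*R$ and $[\hat H,R]=iR\hat XR$, and likewise for $R^*$. So \eqref{parts}, with $y=g$, becomes
\begin{equation}\label{key}
\begin{split}
\langle\pi(g)u,v\rangle={}&w^2\langle R\pi(g)u,Rv\rangle\\
&+\tfrac i2\langle\hat XR\pi(g)u,R^*v\rangle+\tfrac i2\langle\hat XR^*\pi(g)u,Rv\rangle.
\end{split}
\end{equation}
Each term has the form $\langle Az,z'\rangle$ up to a bounded factor, where $A$ is $w^2$ or $\hat X$, the vector $z$ is $R\pi(g)u$ or $R^*\pi(g)u$, and $z'$ is $Rv$ or $R^*v$. For a bump $\chi$ with $\|\chi\|_2=1$,
$$\langle Az,z'\rangle=\int\langle B_\xi^\chi Az,B_\xi^\chi z'\rangle\,d\xi.$$

By \eqref{eigen} and \eqref{res}, $\|Az\|\lesssim M$. By \eqref{res}, \eqref{cov} and Lemma \ref{measure}, the integral of $\|B^\chi_\xi z'\|^2$ over $\|\xi\|_*\ge4M$ is negligible. So that region may be discarded. On the rest we use \eqref{mult} and $\sqrt M\le w^2$. Up to a negligible error, $|\langle Az,z'\rangle|$ is then bounded by $O(1)$ integrals
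$$\int_{\|\xi\|_*\le4M}(w^2+|\xi(X)|)\big(\|B_\xi^{\chi'}z\|^2+\|B^\chi_\xi z'\|^2\big)\,d\xi.$$

Since $|\xi(X)|\le\rho_Y(\xi)$, Proposition \ref{resolvent} applies to the term with $z'$. For the other term put $Y'=\sigma^{-1}Y=H-\sigma^{-1}H$. Then
$$z=\pi(g)(\hat Y'\mp iw)^{-1}u,\qquad\sigma^{-1}X=[H,Y'].$$
Hence $|\xi(X)|\le\rho_{Y'}(\xi\circ\sigma)$. By \eqref{cov} and Lemma \ref{norm}, the proposition applies again, now with $Y'$ and $u$. We obtain
\begin{equation}\label{almost}
|\langle\pi(g)u,v\rangle|\lesssim\frac{\log^6M}w\Big(1+M\int\frac{d\mu}{1+\rho_Y}+M\int\frac{d\mu}{1+\rho_{Y'}}\Big).
\end{equation}

Neither the left side nor $\mu$ depends on $H$, so we may average over the unit sphere of $\lk$. Since $\xi([H_a,\nu H])=-\kappa(P[H_a,\xi],H)$, we have $\rho_Y(\xi)=|\Lambda_\xi H|$, for a linear map $\Lambda_\xi$ of norm $\asymp F(\xi)$. There is a unit vector $e$ with $|\Lambda_\xi H|\gtrsim F(\xi)|(H,e)|$. So for $\|\xi\|_*\le2M$ the average of $(1+\rho_Y(\xi))^{-1}$ is $O(\log M/(1+F(\xi)))$. Lemma \ref{measure}, Proposition \ref{sublevel} and a dyadic decomposition give
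$$\int\frac{d\mu}{1+F}=\int\!\!\int_K\frac{dk}{1+F(k\xi)}\,d\mu(\xi)\lesssim\frac{\log^2M}M.$$
The term with $Y'$ is the same one with $g^{-1}$ in place of $g$, and the two norms are equivalent by Lemma \ref{norm}. Thus the average of the right side of \eqref{almost} is $O(M^{-1/3}\log^9M)$.
\end{proof}

\begin{proof}[Proof of the other assertions of Theorem \ref{main}]
The function $k\mapsto\pi(kg^{-1}k^{-1})v_0$ has norm one everywhere, and its mean is $\Phi^\natural(g)^*v_0$. Its Dirichlet integral is $\sum_a\|\pi(\nu H_a)v\|^2=M^2$. The Poincar\'e inequality on $K$ gives $1-\|\Phi^\natural(g)^*v_0\|^2\lesssim M^2$.

Now let $G=\SU(2)$, let $\pi$ have integral spin $l$, and let $\delta$ be the weight $m$. Let $g$ be a rotation by a fixed angle $\beta\in(0,\pi)$ about an axis orthogonal to $\lk$. Then $M\asymp l$. Put $c=\cos(\beta/2)$, and define $\omega(\varphi)\in(0,2\pi)$ by $\cos(\omega/2)=c\cos(\varphi/2)$. The number $\Phi(g)$ is a Fourier coefficient of the character $\sin((l+\frac12)\omega)/\sin(\omega/2)$. The shift $\varphi\mapsto\varphi+2\pi$ interchanges the two exponentials in this character, so
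$$\Phi(g)=\frac1{4\pi i}\int_{\RR/4\pi\mathbb Z}\frac{e^{i((l+1/2)\omega-m\varphi)}}{\sin(\omega/2)}\,d\varphi.$$
Here $\omega'=c\sin(\varphi/2)/\sin(\omega/2)$ takes the value $c$ only at $\varphi=\pi$, where $\omega''=0$ and $\omega'''\ne0$. Choose $m=(l+\frac12)c+O(1)$. The phase then has a single stationary point, which is cubic, and $|\Phi(g)|\asymp l^{-1/3}$ for large $l$ by \cite[Ch.~VIII, \S1.3]{St}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We start from $\langle\pi(g)u,v\rangle=\int\langle B_\xi^\chi\pi(g)u,B_\xi^\chi v\rangle d\xi$ and discard the negligible region $\|\xi\|_*\ge4M$. Split the rest by a partition of unity into symbols of dyadic scales $r\ge\sqrt M$, with $O(1)$ symbols for each $r$. The first symbol is supported where $|P\xi|\lesssim\sqrt M$. Each of the others is supported where $|P\xi|\asymp r$ and $|\xi(\nu H_a)|\gtrsim r$ for one index $a$.

Let $P'$ be the map attached to $g^{-1}$. Then $|P'(\xi\circ\sigma)|=|P\xi|$. By Lemma \ref{measure} and Proposition \ref{sublevel}, each support $\Sigma$ therefore satisfies
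$$\mu(\Sigma)+\mu(\Sigma\circ\sigma)\lesssim(r/M)\log M.$$
Apply Lemma \ref{nonstat} with $y=g$ and $\tau=1$, taking $N=0$ for the first symbol and $N=2$ for the others. The total is
$$\lesssim\sum_r\frac M{r^2}\cdot\frac rM\log M\lesssim M^{-1/2}\log M.\qedhere$$
\end{proof}

Because the constant in Theorem \ref{main} does not depend on $\pi$, the theorem passes to reducible representations, such as $L^2(\Gamma\backslash G)$.

\begin{cor}
Suppose that the pair is not of group type. Let $U$ be any unitary representation of $G$, and put $\Delta=-\sum U(X)^2$, the sum being over an orthonormal basis of $(\g,|\cdot|)$. For $0\le\gamma<1/3$ and $g\in\Omega$,
$$\Big\|\big(1+d(g)^2\Delta^{1/2}\big)^\gamma\int_KU(kgk^{-1})\,dk\Big\|\le C(\gamma,\Omega).$$
Thus averaging over the $K$-conjugacy class of an element which does not normalize $K$ gains $\gamma$ derivatives.
\end{cor}

\begin{proof}
By direct integral decomposition we may assume that $U$ is irreducible. The integral preserves each $E(\delta)$ and equals $\Phi^\natural(g)$ there, while $\Delta$ equals $T^2=T_\lp^2+\sum T_i^2$. By \eqref{explicit} and Lemma \ref{closure}(iv), $M\gtrsim Td(g)^2$.
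\end{proof}

\section{Matrix Jacobi polynomials}

\noindent Let $G=\SU(n+1)$ and $K=\mathrm S(\U(n)\times\U(1))$, with $n\ge2$. In this section the letters have the meaning they have in \cite{PT}. All heights are one, so $\Phi^\natural=\psi I$. Let $a(\theta)$ be the rotation by $\theta$ of the coordinates $1$ and $n+1$. Then $\Phi(a(\theta))$ acts by a scalar $\phi_{\mathbf t}(\theta)$ on each irreducible $\U(n-1)$-submodule $V_{\mathbf t}$ of the $K$-type $V_{\mathbf k}$.

We have $d(a(\theta))\asymp|\sin\theta|$, and Lemma \ref{closure}(iv) gives $d_1(a(\theta))\gtrsim\sin^2\theta$ for the ideal $\lk_1=\mathfrak{su}(n)$. By Theorem \ref{half} and \eqref{explicit}, for every $K$-type and every $0\le\gamma<1/2$,
\begin{equation}\label{general}
\Big|\sum_{\mathbf t}\frac{\dim V_{\mathbf t}}{\dim V_{\mathbf k}}\,\phi_{\mathbf t}(\theta)\Big|\le C(n,\gamma)\big(1+T_\lp|\sin\theta|+T_1\sin^2\theta\big)^{-\gamma}.
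\end{equation}

Now let $\mathbf k=(m+\ell,\dots,m+\ell,m,\dots,m)$, with $k$ entries equal to $m+\ell$ and $1\le k\le n-1$. In \cite{PT} the spherical functions of this type are indexed by pairs $(w,r)$, and the submodules are $V_{\mathbf t(s)}$, $0\le s\le\ell$. There one has
$$\phi_{\mathbf t(s)}(\theta)=(\cos\theta)^{m+\ell-s}h_s(\cos^2\theta),\qquad(h_0,\dots,h_\ell)^t=\Psi F_{w,r},$$
where $\Psi$ is an explicit triangular matrix polynomial. For $m\ge0$, the vector $F_{w,r}$ is the $r$-th row of the matrix Jacobi polynomial of degree $w$ and size $\ell+1$.

\begin{cor}
Put $\Lambda=w(w+m+\ell+r+n)+r(m+r-k+n)$. For $0\le\gamma<1/2$ and $|\theta|<\pi/2$,
$$\Big|\sum_{s=0}^\ell\frac{\dim V_{\mathbf t(s)}}{\dim V_{\mathbf k}}(\cos\theta)^{m+\ell-s}h_s(\cos^2\theta)\Big|\le\frac{C(n,\gamma)}{\big(1+\sqrt\Lambda\,|\sin\theta|+\ell\sin^2\theta\big)^\gamma},$$
with a constant independent of $w$, $r$, $m$, $k$ and $\ell$.
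\end{cor}

\begin{proof}
By \cite[Proposition 4.1]{PT}, $\Lambda$ is the eigenvalue of $\sum_{j\le n}E_{n+1,j}E_{j,n+1}$ on $V_{\mathbf k}$. The number $T_\lp^2$ is a fixed positive multiple of the sum of $\Lambda$ and the eigenvalue of $\sum_{j\le n}E_{j,n+1}E_{n+1,j}$. Both eigenvalues are nonnegative, so $T_\lp^2\gtrsim\Lambda$. The highest weight of $V_{\mathbf k}$ for $\mathfrak{su}(n)$ is $\ell$ times a fundamental weight, so $T_1\gtrsim\ell$. The assertion now follows from \eqref{general}.
\end{proof}

\end{document}
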